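# Proximity-Oblivious Testing of Bounded-Degree Graphs Admits No Computable Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the cost of testing a locally defined property of bounded-degree graphs depends on the proximity parameter $\varepsilon$. Goldreich and Ron (SICOMP 2011) proved that a property has a proximity-oblivious tester exactly when it is defined by forbidden marked subgraphs of bounded size and is *non-propagating*. The latter means that violations covered by a $\beta$-fraction of the vertices can be repaired at cost $\tau(\beta)$, where $\tau(\beta)\to0$ as $\beta\to0$. They asked whether $\tau$ can always be taken to be linear.

We show that no computable rate suffices. There is a single finite family of connected marked graphs of degree at most 3 whose absence has a proximity-oblivious tester, while no computable function of $\varepsilon$ bounds the query complexity of any tester for it. We also determine how bad the dependence can be: a function is a lower bound for such a property if and only if it is bounded by a lower semicomputable function.

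Our construction runs a computation along the levels of a locally defined tree. To keep the tree finite, we use the undecidability theorem behind the refutation of the Aldous–Lyons conjecture.

## 1 Introduction

A property tester inspects a small random part of a large graph and has to tell graphs with a given property from graphs that are far from having it. In the bounded-degree model of Goldreich and Ron [10], the tester asks for neighbours of vertices. A property is *testable* if the number of queries can be bounded in terms of the proximity parameter $\varepsilon$ alone.

The simplest testers repeat one basic check that does not depend on $\varepsilon$. Such a check is called a *proximity-oblivious tester* (POT). Goldreich and Ron [11] showed that a property has a POT if and only if it meets two conditions. It must be *local*, that is, defined by forbidden marked subgraphs of bounded size. It must also be *non-propagating*: if a $\beta$-fraction of the vertices meets all forbidden subgraphs, then the graph is $\tau(\beta)$-close to the property, where $\tau(\beta)\to0$ as $\beta\to0$. The function $\tau$ governs how often the check has to be repeated.

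They raised two questions about this characterisation [11, Section 5]. The first was whether every local property is non-propagating, and Adler, Köhler and Peng [1] answered it negatively. The second concerns the properties that are non-propagating. It asks for bounds on $\tau$, and in particular whether $\tau$ can always be linear, as it is for subgraph freeness. To our knowledge this question has remained open.

### 1.1 Our contributions

#### 1.1.1 Propagation has no computable bound

One property can be described by many forbidden families, so a negative answer has to deal with all of them. We achieve this by a lower bound against all testers.

> *There is a finite family $\mathcal F$ of connected marked graphs such that $\mathcal F$-freeness of graphs of degree at most 3 has a POT, but its query complexity is not bounded by any computable function of $\varepsilon$ (Corollary 7.2). In no description of this property does $\tau$ tend to zero at a computable rate (Theorem 7.3).*

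The lower bound applies to adaptive, non-uniform testers with two-sided error, and to all sufficiently large input sizes. The property is closed under disjoint unions and is defined by one first-order sentence.

#### 1.1.2 The possible growth rates

A total function $f:\mathbb N\to\mathbb N$ is *lower semicomputable* if the set $\{(m,j):f(m)\ge j\}$ is recursively enumerable. Computable functions and the busy beaver function are examples.

> *A function is a lower bound on the query complexity of some finitely defined local property with a POT if and only if it is bounded by a lower semicomputable function (Theorem 7.1).*

The same restriction holds for every decidable testable property. In this sense, finitely many forbidden neighbourhoods are already as hard as possible.

### 1.2 Our techniques

#### 1.2.1 On the lower bound

Bipartiteness cannot be tested with constantly many queries [10], but it is easy to test if a 2-colouring is supplied. We supply the colouring in a place that is hard to find. Each vertex is replaced by a binary tree of height $T$, and its colour is written only at the root. The edges of the graph are copied to all heights above $m$. They then make up a fraction of about $2^{-m}$ of the input, whereas a tester with few queries is unlikely to see a colour if $T$ is large. So we want local rules under which $T$ can be enormous in terms of $m$.

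#### 1.2.2 On the existence of a POT

For testability, $T$ must also be *bounded* in terms of $m$. We let the nodes at height $t$ carry the $t$-th configuration of a Turing machine. To reach uncomputable heights, the machine has to start searches that may never end, and such a search would allow unbounded trees.

Here we use the theorem of Bowen, Chapman, Lubotzky and Vidick [5, 6]. It turns a search into a system of constraints on permutations. If the search ends, the system has a finite solution. Otherwise every finite assignment violates it on a fixed positive fraction of the points. Before each search, our rules require the trees to be linked by permutations that satisfy its system. Hence only few trees can enter an endless search, unless there are many violations. After a successful search, further constraints confine these links to clusters of bounded size, so that damaged clusters can be deleted cheaply.

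### 1.3 Other related work

The closest result is due to Lyons, Terlov and Vidnyánszky [13], who deduced from [5, 6] that the regularity lemma for bounded-degree graphs has no computable bound. Their statement ranges over all graphs and all radii. We need one fixed local rule, and we have to prove that it is testable.

Goldreich [8] obtained a hierarchy of dependences on $\varepsilon$ for properties that need not be local. In [9] he proved explicit lower bounds for a local property that is not testable. For dense graphs, Alon and Shapira [3] separated uniform from non-uniform testing, while finitely many forbidden induced subgraphs always give a computable bound [2]. For equations in permutations, Becker and Mosheiff [4] showed that the stability rate of commutation is polynomial but not linear. Bradford [7] constructed finitely generated groups with arbitrarily poor stability.

Trees whose levels determine each other by a local rule, together with a counting argument that excludes unintended finite models, appear in [1]. The translation to marked graphs of degree 3 in Section 5 is also similar to the one given there.

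### 1.4 Structure of the paper

Section 2 collects definitions and the results that we cite. Section 3 defines the local rules on labelled structures, and Section 4 proves a removal lemma for them. In Section 5 we pass to graphs and obtain the POT. Section 6 contains the lower bound, and Section 7 derives the main theorems. Two routine proofs are deferred to Appendix A.

## 2 Preliminaries

We write $\mathbb N=\{0,1,\dots\}$. Input graphs are finite and simple, and have maximum degree at most 3. The *$r$-ball* of a vertex is the rooted subgraph induced by the vertices at distance at most $r$ from it.

### 2.1 Property testing

An $n$-vertex graph is *$\varepsilon$-far* from a property $\mathcal P$ if more than $3\varepsilon n$ edges must be inserted or deleted to obtain a member of $\mathcal P$. Otherwise it is *$\varepsilon$-close*. An *$\varepsilon$-tester* knows $n$ and queries entries of the adjacency lists. It accepts members of $\mathcal P$ and rejects $\varepsilon$-far graphs, each with probability at least $2/3$.

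Let $q_{\mathcal P}(\varepsilon,n)$ be the least worst-case number of queries of an $\varepsilon$-tester for $n$-vertex graphs. We make no uniformity assumption. Put $q_{\mathcal P}(\varepsilon)=\sup_n q_{\mathcal P}(\varepsilon,n)$. The property is *testable* if this is finite for all $\varepsilon>0$.

A *POT* makes a constant number of queries and always accepts members of $\mathcal P$. For every $\varepsilon>0$ it rejects $\varepsilon$-far graphs with probability at least $\eta(\varepsilon)>0$, where the *detection probability* $\eta$ does not depend on $n$.

The next lemma is standard (cf. [11]). A proof is given in Appendix A.

**Lemma 2.1.** *Fix $q$ and $\delta$ with $q\delta<1/3$, and let $n$ be sufficiently large. Let $G\in\mathcal P$, and let $G'$ be $\varepsilon$-far from $\mathcal P$, both on $n$ vertices. If the distributions of the $q$-ball of a random vertex in $G$ and in $G'$ have total variation distance at most $\delta$, then $q_{\mathcal P}(\varepsilon,n)>q$.*

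### 2.2 Local properties and non-propagation

In a *marked graph* $F$, each vertex is *full*, *semi-full* or *partial*. An *embedding* of $F$ in $G$ is an injective homomorphism $\phi$ with two further properties. If $v$ is full, then all neighbours of $\phi(v)$ are images of neighbours of $v$. If $v$ is semi-full, this is required only of those neighbours of $\phi(v)$ that lie in the image of $\phi$. We let $\mathcal P(\mathcal F)$ be the class of graphs in which no member of $\mathcal F$ embeds.

A sequence $(\mathcal F_n)$ of families of marked graphs of uniformly bounded size *describes* $\mathcal P$ if $\mathcal P$ and $\mathcal P(\mathcal F_n)$ have the same $n$-vertex members for all $n$. Let $\tau:(0,1]\to(0,1]$ be non-decreasing with infimum $0$. The sequence is *non-propagating with function $\tau$* if the following holds whenever $\mathcal P$ has an $n$-vertex member. If $G$ has $n$ vertices and a non-empty set $W$ meets the image of every embedding of a member of $\mathcal F_n$ in $G$, then $G$ is $\tau(|W|/n)$-close to $\mathcal P$.

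**Theorem 2.2** ([11, Theorem 5.5])**.** *A property has a POT if and only if it is described by a non-propagating sequence.*

Forbidding a set of $r$-balls defines a property $\mathcal P(\mathcal F)$, where $\mathcal F$ is a finite family of connected marked graphs. As in [1], we mark the vertices at distance $r$ from the root semi-full and all others full.

### 2.3 Constraints on permutations

We use the following result as a black box.

**Theorem 2.3** ([5, 6])**.** *From a Turing machine $M$ one can compute a finite set $S$, a finite subset $K$ of the free group $F(S)$, and a function $D:\{0,1\}^K\to\{0,1\}$ with the following properties. Say that a point $p$ of an $F(S)$-set passes if $D$ takes the value 1 on the indicator vector of $\{w\in K:wp=p\}$.*

1. *If $M$ halts, then there is a non-empty finite $F(S)$-set in which every point passes.*
2. *If $M$ does not halt, then there is $\lambda>0$ such that in every non-empty finite $F(S)$-set at least a $\lambda$-fraction of the points do not pass.*

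This is [6, Theorem 1.1] composed with the reduction from tailored games to subgroup tests in [5]. The resulting test has a perfect finitely described strategy if $M$ halts, and has sofic value less than 1 otherwise. We take $D$ to be the conjunction of its challenges of positive probability.

We need a version with only two kinds of constraints. Let $x_0,x_1,\dots$ be variables that stand for permutations of a set $X$, and let $p\in X$.

- The constraint $\mathrm{mul}(i_1,i_2,i_3)$ *holds at $p$* if $x_{i_1}(x_{i_2}(p))=x_{i_3}(p)$.
- The constraint $\mathrm{nand}(i_1,i_2,i_3)$ *holds at $p$* if $x_{i_3}$ fixes $p$ exactly when at least one of $x_{i_1},x_{i_2}$ moves $p$.

The indices need not be distinct. A *system* $\Sigma$ is a finite set of constraints. A *solution* is an assignment on a non-empty finite set under which all constraints hold at all points. We let $\operatorname{gap}(\Sigma)$ be the infimum, over all assignments on non-empty finite sets, of the fraction of points at which some constraint fails.

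**Lemma 2.4.** *From a Turing machine $M$ one can compute a system that has a solution if $M$ halts, and has positive gap otherwise.*

We deduce this from Theorem 2.3 in Appendix A.

## 3 A class of structures defined by local rules

In Sections 3–6 we fix a lower semicomputable function $h:\mathbb N\to\mathbb N$ with $h\ge1$. We first describe a machine that announces constraints. We then define structures made of binary trees, in which a node at height $t$ is a row of $t+1$ cells holding a configuration of the machine. The announced constraints are imposed on maps between the trees.

### 3.1 The machine

On input $m$, the following program runs through stages $j=1,2,\dots$.

1. Compute the system of Lemma 2.4 for a machine that halts exactly if $h(m)\ge j$. Rename its variables so that they are new, and announce its constraints one by one.
2. Search for a solution of all constraints announced so far. Let $\gamma_i$ be the value of $x_i$ in the solution found, and let $\Gamma$ be the finite group generated by the $\gamma_i$.
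3. Take a new variable $z_\gamma$ for each $\gamma\in\Gamma$. Announce the mul-constraints $z_\gamma z_{\gamma'}=z_{\gamma\gamma'}$ for all $\gamma,\gamma'\in\Gamma$, and $x_iz_1=z_{\gamma_i}$ for all earlier variables $x_i$.
4. Declare a *checkpoint*.

**Lemma 3.1.** *On input $m$ the program declares exactly $h(m)$ checkpoints. It announces finitely many constraints, and they form a system $\Sigma_m$ of positive gap.*

*The constraints announced before any given checkpoint have a solution. If injective maps on an arbitrary set satisfy these constraints everywhere, then for every point $p$ the set $\{z_\gamma(p):\gamma\in\Gamma\}$ contains $p$ and is closed under all the maps. Here $\Gamma$ is the group of the stage of that checkpoint.*

*Proof.* Solutions of two systems with disjoint variables combine to a solution on the product set. A solution found in step 2 extends to the constraints of step 3 by putting $z_\gamma=\gamma$. By induction, the stages $j\le h(m)$ are therefore completed. In stage $h(m)+1$, step 1 announces a system of positive gap, so step 2 never ends.

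For the last assertion, $z_1z_1=z_1$ and injectivity give $z_1=\mathrm{id}$. Hence $x_i=z_{\gamma_i}$, and closure follows from $z_\gamma z_{\gamma'}=z_{\gamma\gamma'}$. ∎

We implement the program on a Turing machine with tape positions $0,1,\dots$, where position 0 is marked. The machine starts at position 0 in a state $\mathsf{idle}$. In this state it writes 1, moves right, and chooses whether to remain idle. If $m$ is the last time at which it is idle, it keeps the block of ones on a read-only track and runs the program on input $m$. From then on it is deterministic, is never idle again, and never halts. We call this *run $m$*.

To announce a constraint with indices $i_1,i_2,i_3$, the machine puts *tag* $j$ on position $i_j$ for $j=1,2,3$, with no other tags on the tape. It then spends one step in the state $\mathsf{mul}$ or $\mathsf{nand}$. These two states are called *announcing*. To declare a checkpoint, it spends one step in the state $\mathsf{check}$. An index $i$ is *active at time $t$* if it occurs in a constraint announced at some time $t'\le t$. In that case $i\le t$.

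The configuration at time $t$ of run $m$ is written as a word $w^m_t$ of length $t+1$ over a finite alphabet. The letter at position $i$ records the tape symbol and the tags at $i$, whether the head is at $i$, and the current state. Idle configurations do not depend on $m$. All other configurations are called *live*. A live configuration determines $m$, which we call its *index*. It follows that $w^m_t$ is the only predecessor of $w^m_{t+1}$ among these words.

As usual for computation tables, there is a finite set of *legal windows* with the following property. Let $w$ be a configuration of length $t+1$, and let $w'$ be a word of length $t+2$ whose letters all record the same state. Then $w'$ is a successor of $w$ if and only if, for every $i\le t$, positions $i-1,i,i+1$ of $w$ and $w'$ form a legal window. Absent positions are represented by a special symbol.

### 3.2 The rules

A *board* is a finite or countable set of *cells*. Each cell has a letter and a colour in $\{0,1\}$. In addition there are ten partial injections on the cells:
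$$s,\qquad c_0,c_1,\qquad a_1,a_2,a_3,\qquad g,\qquad e_1,e_2,e_3 .$$
Joining each cell to its images gives a graph of degree at most 20, to which distances and balls refer. Isomorphisms of balls preserve the letters, the colours and the ten maps. Edges given by $e_1,e_2,e_3$ are called *cables*.

A cell $x$ is *first* if $s^{-1}(x)$ is undefined, and *last* if $s(x)$ is undefined. A *parent* of $x$ is a cell $y$ with $c_b(y)=x$ for some $b$. A cell is idle, live or announcing according to the state in its letter.

We impose the following rules at each cell $x$, for $b\in\{0,1\}$ and $j\in\{1,2,3\}$. An equation includes the assertion that both sides are defined.

**(R1) Shape.** The cell $x$ is not in the range of both $c_0$ and $c_1$. The cell $c_b(x)$ is defined exactly if $x$ is not last. In that case:
- $c_b(x)$ is first exactly if $x$ is first;
- if $s(x)$ is last then $c_b(x)$ is last, and otherwise $s(c_b(x))=c_b(s(x))$.

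**(R2) Computation.**
- If $x$ is both first and last, its letter is the initial configuration.
- If $s(x)$ is defined, it has the same state as $x$.
- If $x$ has a parent $y$, the letters of $s^{-1}(x),x,s(x)$ and $s^{-1}(y),y,s(y)$ form a legal window.
- If $x$ has no parent, its state is $\mathsf{idle}$ or $\mathsf{check}$.

**(R3) Constraints.** Each of $a_j(x)$ and $a_j^{-1}(x)$ is defined exactly if $x$ is announcing. In that case:
- $a_j(x)$ has the same letter as $x$, is first exactly if $x$ is, and is last exactly if $x$ is;
- if $x$ is not last, then $a_j(s(x))=s(a_j(x))$;
- the constraint named by the state of $x$ holds at $x$ for the maps $a_1,a_2,a_3$.

**(R4) Memory.** Each of $g(x)$ and $g^{-1}(x)$ is defined exactly if $x$ is announcing and has a tag, or $g(c_0(x))$ is defined. Moreover:
- if $x$ is announcing and has tag $j$, then $g(x)=a_j(x)$;
- if $g(c_b(x))$ is defined, then $g(c_b(x))=c_b(g(x))$;
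- if $g(x)$ is defined, it has a parent exactly if $x$ has one.

**(R5) Cables.** If $e_j(x)=y$, then $x$ and $y$ are live. Either they have parents $x',y'$ with $e_j(x')=y'$, or neither has a parent and their colours differ.

A cell at which a rule fails is a *defect*. Whether a cell is a defect depends only on its 3-ball. A board without defects is *valid*.

### 3.3 The structure of valid boards

A *row of height $t$* is a sequence $u=(u[0],\dots,u[t])$ of cells such that $u[0]$ is first, $u[t]$ is last, and $s(u[i])=u[i+1]$ for $i<t$. Its letters form its *word*. Distinct rows are disjoint.

**Lemma 3.2.** *Let $u$ be a row of height $t$ in a valid board.*

1. *If $t\ge1$, the cells $c_b(u[0]),\dots,c_b(u[t-1])$ form a row, which we denote by $ub$.*
2. *If some cell of $u$ has a parent, then $u=vb$ for a unique row $v$ and bit $b$.*
3. *The word of $u$ is $w_t^m$ for some $m$. If $t\ge1$, both $u0$ and $u1$ have the word $w^m_{t-1}$.*

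*Proof.* Part 1 is immediate from (R1).

For part 2, let $u[i]=c_b(y)$. If $i>0$, then $y$ is not first, and (R1) at $s^{-1}(y)$ gives $u[i-1]=c_b(s^{-1}(y))$. If $i<t$, then $s(y)$ is not last and $u[i+1]=c_b(s(y))$. So there are consecutive cells $y_0,\dots,y_t$ with $u[i]=c_b(y_i)$ for all $i$. By (R1), $y_0$ is first and $s(y_t)$ is last. Thus $v=(y_0,\dots,y_t,s(y_t))$ is the required row. Uniqueness follows from (R1) and injectivity.

Part 3 follows from (R2) by induction on $t$, since predecessors of configurations are unique. ∎

In part 2 we call $v$ the *parent* of $u$. Iterating part 1 gives rows $u\alpha$ for all binary strings $\alpha$ of length at most $t$. These rows are distinct and form the *tree of $u$*. The number of its cells is
$$\sum_{i=0}^t(i+1)2^{t-i},$$
which lies between $2^t$ and $2^{t+2}$. For fixed $\alpha$, the map $u\mapsto u\alpha$ is injective.

**Lemma 3.3.** *In a valid board, let $X$ be the set of rows with word $w^m_T$. There are injections $\xi_i:X\to X$, one for each $i$ active at time $T$ of run $m$, such that the following hold for all $u\in X$, $t\le T$ and $\alpha\in\{0,1\}^{T-t}$.*

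1. *The map $g$ is defined at $(u\alpha)[i]$ exactly if $i$ is active at time $t$. Its value is then $(\xi_i(u)\alpha)[i]$.*
2. *If a constraint with indices $i_1,i_2,i_3$ is announced at time $t$, then $a_j$ maps the row $u\alpha$ to the row $\xi_{i_j}(u)\alpha$.*

*The maps $\xi_i$ satisfy all constraints announced up to time $T$ at all points of $X$.*

*Proof.* We first show the following by induction on $t$. If $v$ is a row with word $w_t^m$, then $g(v[i])$ is defined exactly if $i$ is active at time $t$, and it then equals $v'[i]$ for a row $v'$ with the same word.

The statement about the domain follows from (R4). By (R3), each $a_j$ maps an announcing row to a row with the same word. This settles the case that $i$ occurs in an announcement at time $t$. In the remaining case $i$ is active at time $t-1$, and by induction
$$c_0(g(v[i]))=g((v0)[i])=v''[i]$$
for a row $v''$ with word $w^m_{t-1}$. By Lemma 3.2, $v''=v'0$ for a row $v'$, and $g(v[i])=v'[i]$. The configuration $w^m_{t-1}$ is live and so has only one successor. Hence $v'$ has the word $w^m_t$.

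Define $\xi_i$ by $g(u[i])=\xi_i(u)[i]$. This map is injective because $g$ is. Part 1 follows by descending from $u$ and using $g\circ c_b=c_b\circ g$. Part 2 follows because $a_j$ maps rows to rows and agrees with $g$ at position $i_j$.

Finally, apply the last item of (R3) at $(u\alpha)[0]$. By part 2 and the injectivity of $u\mapsto u\alpha$, the constraint announced at time $t$ holds at $u$. ∎

A *cluster* is a connected component of the board with its cables removed.

**Lemma 3.4.** *For every $m$ there is $N_m$ such that, in every valid board, a parentless live row of index $m$ lies in a cluster of at most $N_m$ cells. This cluster is a union of trees of parentless rows of index $m$.*

*Proof.* Let $u$ be such a row. By (R2), its height $T$ is the time of one of the finitely many checkpoints of run $m$. Let $O$ consist of the images of $u$ under the maps $\xi_i$ that belong to the variables $z_\gamma$ of this checkpoint. By Lemmas 3.1 and 3.3, $O$ contains $u$, has at most $|\Gamma|$ elements, and is closed under all $\xi_i$. By the last item of (R4), its rows are parentless.

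Let $C$ be the union of the trees of the rows in $O$, so $|C|\le|\Gamma|2^{T+2}$. The set $C$ is closed under $s,c_0,c_1$ and their inverses. By Lemma 3.3 it is closed under each $\phi\in\{g,a_1,a_2,a_3\}$. Now $\phi$ and $\phi^{-1}$ have the same domain, and $\phi$ is injective. Hence $\phi$ permutes the finite set $C\cap\operatorname{dom}\phi$, and $C$ is also closed under $\phi^{-1}$. So $C$ is a union of clusters. Each tree is connected, and the lemma follows. ∎

## 4 On repairing boards with few defects

In this section we prove a removal lemma. A set of cells *induces* a board by restriction of the ten maps.

**Theorem 4.1.** *For every $\varepsilon>0$ there is $C$ such that, in every board with $n$ cells and $d$ defects, one can delete at most $\varepsilon n+Cd$ cells so that the remaining cells induce a valid board.*

We need two lemmas. Call a cell *$r$-clean* if its $r$-ball is isomorphic to the $r$-ball of a cell of some valid, possibly infinite, board.

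**Lemma 4.2.** *For every $r$ there is $\rho$ such that every cell with no defect within distance $\rho$ is $r$-clean.*

*Proof.* Otherwise choose a counterexample for every $\rho$. There are finitely many types of balls of each radius. So we can pass to a subsequence in which, for each radius, the type of the ball around the chosen cell is eventually constant. The union of these limiting balls is a valid board. It shows that almost all of the chosen cells are $r$-clean, a contradiction. ∎

**Lemma 4.3.** *Let $H\ge1$. In a board with $n$ cells, at most $(H+1)2^{-H}n$ of the $(2H+2)$-clean cells do not lie in a row of height less than $H$.*

*Proof.* Consider first a valid board. For a cell $x$ that is not both first and last, put
$$\partial_b(x)=\begin{cases}c_b(x)&\text{if $x$ is not last,}\\ c_b(s^{-1}(x))&\text{if $x$ is last.}\end{cases}$$
In the second case $\partial_b(x)$ is again last. If $\partial_b(x)$ lies in a row of height $t$, then $x$ lies in a row of height $t+1$, by Lemma 3.2. Suppose that $x$ lies in no row of height less than $H$. Then every choice of bits $b_0,\dots,b_{H-1}$ gives a *descent*
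$$x=y_0,y_1,\dots,y_H,\qquad y_{i+1}=\partial_{b_i}(y_i).$$
The last cells of a descent form a terminal segment of it, and none of its cells is in the range of both $c_0$ and $c_1$.

All of this is visible in the $(2H+2)$-ball of $x$. So each cell counted in the lemma starts $2^H$ such descents in the given board.

Conversely, $y_{i+1}$ determines $b_i$ and its own parent $y$. We have $y_i=s(y)$ if $y_i$ is last, and $y_i=y$ otherwise. A descent is therefore determined by $y_H$ and the number of last cells among $y_0,\dots,y_{H-1}$. So there are at most $(H+1)n$ descents. ∎

**Corollary 4.4.** *The cables of a finite valid board form a bipartite graph.*

*Proof.* Taking $H$ large in Lemma 4.3 shows that every cell lies in a row. Passing to the parent increases the height, so every cell has a topmost ancestor. Give each cell the colour of that ancestor. By (R5), the two ends of a cable receive different colours. ∎

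*Proof of Theorem 4.1.* Choose $H\ge1$ with $(H+1)2^{-H}\le\varepsilon$. By Lemma 3.1, we can choose $T>H$ later than all announcements and checkpoints of the runs $m<H$. Put
$$N=\max_{m<H}N_m,\qquad r=10(T+N),$$
and say *clean* for $r$-clean. Let $B$ be the given board. By Lemma 4.2, at most $C_1d$ of its cells are not clean, where $C_1$ depends only on $r$.

Suppose that a cell $x$ of a valid board lies in a row of height less than $H$. Start from this row and follow parents. One of three things happens.

- **Type I.** We meet an idle row that is parentless or has height $H$, and we stop at the first such row. Let $K(x)$ be its tree.
- **Type II.** We meet a parentless live row of index less than $H$. Let $K(x)$ be its cluster.
- **Type III.** We meet a row with word $w^m_T$ for some $m<H$.

Indeed, unless $x$ has type I, we meet a live row of height at most $H$. Its index is less than $H$, and its ancestors have the same index. They either end at a checkpoint or reach height $T$.

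By Lemma 3.4, the rows followed and the set $K(x)$ lie within distance $r-3$ of $x$. In type I this is also true of the parent of the final row, if it exists. So the same classification applies to every clean cell of $B$ in a row of height less than $H$. For such a cell, $K(x)$ contains no defect of $B$, and in type II it is a cluster of $B$.

Let $K$ be the union of the sets $K(x)$ over the clean cells of types I and II.

**Claim 4.5.** *The set $K$ induces a valid board.*

*Proof.* In a set of type II, all edges other than cables are retained. So (R1)–(R4) continue to hold there. A cable with both ends in $K$ satisfies (R5) in $B$. Its ends are therefore live and lie in sets of type II. Their parents, if any, also lie in $K$, so (R5) continues to hold.

Now consider a set of type I, the tree of an idle row $v$. By (R3) and (R4), the maps $a_j$, $g$ and their inverses are undefined on it. As we just saw, it meets no cable inside $K$. Only the parent of $v$ could join it to the rest of $K$. If this parent exists, it has height $H+1$ and is idle or has index $H$. But every cell of $K$ lies in an idle row of height at most $H$ or in a live row of index less than $H$. So the tree is a connected component of the induced board. It is valid, since (R2) allows idle cells to be parentless. ∎

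**Claim 4.6.** *There are at most $C_2d$ clean cells of type III, where $C_2$ does not depend on $B$.*

*Proof.* Fix $m<H$, and let $X$ be the set of rows of $B$ with word $w_T^m$. For each variable $x_i$ of $\Sigma_m$, put $\xi_i(u)=u'$ whenever $u,u'\in X$ and $g(u[i])=u'[i]$. Extend these partial injections arbitrarily to permutations of $X$.

Suppose that $u[0]$ is clean. We apply Lemma 3.3 in a valid board with the same $r$-ball. It shows that all $\xi_i(u)$ and $\xi_{i'}(\xi_i(u))$ were defined before the extension, and that all constraints of $\Sigma_m$ hold at $u$. Here we use that these rows lie within distance $3T+2$ of $u[0]$.

Thus constraints fail at no more than $C_1d$ points of $X$, and
$$|X|\le C_1d/\operatorname{gap}(\Sigma_m).$$
The gap is positive by Lemma 3.1. Each row of $X$ accounts for at most $(T+1)2^{T+1}$ cells of type III. Summing over $m<H$ proves the claim. ∎

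A cell outside $K$ is not clean, or is counted by Lemma 4.3, or is clean of type III. There are at most $C_1d+\varepsilon n+C_2d$ such cells. ∎

## 5 Reducing to graphs of degree three

We now turn the class of valid boards into a graph property $\mathcal P_h$ and prove the following.

**Theorem 5.1.** *We have $\mathcal P_h=\mathcal P(\mathcal F)$ for a finite family $\mathcal F$ of connected marked graphs, and $\mathcal P_h$ has a POT.*

### 5.1 Encoding and decoding

Number the pairs of a letter and a colour by $1,\dots,\Lambda$. The *gadget* of a cell with number $\lambda$ consists of

- a cycle $v_1,\dots,v_{22}$;
- a pendant vertex $p_i$ attached to $v_i$, for each $i\le20$;
- a pendant path of length $\lambda+1$ at $v_{21}$, and one of length $2\Lambda+2-\lambda$ at $v_{22}$.

Every gadget has $L=2\Lambda+45$ vertices. List the ten maps as $\phi_1,\dots,\phi_{10}$. The graph $G(B)$ of a finite board $B$ has one gadget for each cell. Whenever $\phi_i(x)=y$, we join $p_{2i-1}$ in the gadget of $x$ to $p_{2i}$ in the gadget of $y$. The result is simple and has degree at most 3.

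Conversely, let $G$ be any graph of degree at most 3. A *thread* is a path that starts at a vertex of degree 3, continues through vertices of degree 2, and ends at a vertex of degree other than 2. A *hub* is a component of the subgraph induced by the vertices of degree 3 that is a cycle $v_1,\dots,v_{22}$ with the following properties.

- The threads leaving the cycle at $v_{21}$ and $v_{22}$ end in leaves. They have lengths $\lambda+1$ and $2\Lambda+2-\lambda$ for some $1\le\lambda\le\Lambda$.
- Each of the other twenty threads leaving the cycle has length 1, or has length 3 and ends at a vertex of degree 3. In the latter case we call it a *link*.

These conditions determine $\lambda$ and the numbering of the cycle. The gadget of a hub consists of the cycle, the threads at $v_{21}$ and $v_{22}$, and the neighbours of $v_1,\dots,v_{20}$. Gadgets of distinct hubs are disjoint.

The board $B(G)$ has the hubs as its cells, with letter and colour given by $\lambda$. We put $\phi_i(x)=y$ if a link joins $v_{2i-1}$ in $x$ to $v_{2i}$ in $y$. Then $B(G(B))\cong B$.

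A vertex of $G$ is *bad* if one of the following holds.

- It is not isolated and lies in no gadget.
- It lies in the gadget of a hub with a link that gives no edge of $B(G)$.
- It lies in the gadget of a defect of $B(G)$.

Let $\mathcal P_h$ be the class of graphs without bad vertices. If $G\in\mathcal P_h$, then $B(G)$ is valid. If $B$ is finite and valid, then $G(B)$ together with any number of isolated vertices lies in $\mathcal P_h$.

### 5.2 The property has a POT

*Proof of Theorem 5.1.* Whether a vertex is bad depends only on its ball of some fixed radius. This gives the family $\mathcal F$, as explained in Section 2.2.

The POT picks a random vertex and rejects if it is bad. It never rejects a member of $\mathcal P_h$. Let $G$ have $n$ vertices, of which $b$ are bad. Then $B(G)$ has at most $n/L$ cells and at most $b$ defects. Apply Theorem 4.1 with $\varepsilon/2$ to obtain a valid induced board $B'$.

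Delete all edges of $G$ that are not in $G(B')$. The result lies in $\mathcal P_h$. Each deleted edge has an end that is bad or lies in the gadget of a deleted cell. So the number of deleted edges is at most
$$3b+3L\Big(\frac{\varepsilon n}{2L}+Cb\Big)=\frac32\varepsilon n+3(1+LC)b .$$
If $G$ is $\varepsilon$-far, this number exceeds $3\varepsilon n$. Hence $b/n>\varepsilon/(2+2LC)$, and this bound does not depend on $n$. ∎

## 6 On the query complexity of the property

Put $\varepsilon_m=2^{-m}/(40000L)$. This section is devoted to the following bound.

**Theorem 6.1.** *For every $m$ and all sufficiently large $n$, we have $q_{\mathcal P_h}(\varepsilon_m,n)>h(m)/2-2$.*

### 6.1 Constructing two graphs

Let $T$ be the time of the last checkpoint of run $m$, so $T\ge m+h(m)$. By Lemma 3.1, the constraints announced up to time $T$ have a solution $(\xi_i)$ on a finite set $X$.

We define a board $A$ without cables. Its cells are the triples $(p,\alpha,i)$ with $p\in X$, $\alpha\in\{0,1\}^{T-t}$ and $0\le i\le t\le T$. Such a cell has colour 0 and carries the letter at position $i$ of $w_t^m$. The maps are
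$$\begin{aligned}
s(p,\alpha,i)&=(p,\alpha,i+1)&&\text{if } i<t,\\
c_b(p,\alpha,i)&=(p,\alpha b,i)&&\text{if } i<t,\\
g(p,\alpha,i)&=(\xi_i(p),\alpha,i)&&\text{if $i$ is active at time $t$},\\
a_j(p,\alpha,i)&=(\xi_{i_j}(p),\alpha,i)&&\text{if the indices $i_1,i_2,i_3$ are announced at time $t$.}
\end{aligned}$$
Rules (R1), (R2) and (R4) hold by construction, and (R3) holds because $(\xi_i)$ is a solution. So $A$ is valid. We call the first cells of the rows of height $T$ *tips*.

Next we choose a finite set $Z$ with permutations $\pi_1,\pi_2,\pi_3$. We require that the edges $\{z,\pi_j(z)\}$ form a 6-regular graph of girth greater than $2T$ whose least eigenvalue is at least $-2\sqrt5$. The non-bipartite Ramanujan Cayley graphs of degree 6 of Lubotzky, Phillips and Sarnak [12] provide this.

Applying the eigenvalue bound to a $\pm1$ vector shows that every 2-colouring of $Z$ has at least $(3-\sqrt5)|Z|/2$ monochromatic edges. So at least $|Z|/3$ edges must be removed to make this graph bipartite.

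For $\sigma\in\{0,1\}$, let $B^\sigma$ be the board on $A\times Z\times\{0,1\}$ that takes its letters, and all maps other than cables, from the first coordinate. For each live first cell $x$ of $A$, put
$$e_j(x,z,b)=(x,\ \pi_j(z),\ b+\sigma \bmod 2).$$
The colour of $(x,z,b)$ is $b$ if $x$ is a tip, and 0 otherwise. Then (R5) holds in $B^1$, so $B^1$ is valid.

The graphs $G(B^0)$ and $G(B^1)$ have the same number $\nu$ of vertices. For $n\ge\nu$, let $G_n^\sigma$ consist of $\lfloor n/\nu\rfloor$ copies of $G(B^\sigma)$, padded with isolated vertices to size $n$. Then $G^1_n\in\mathcal P_h$.

### 6.2 Proving the lower bound

**Lemma 6.2.** *The graph $G_n^0$ is $\varepsilon_m$-far from $\mathcal P_h$.*

*Proof.* Each tree of height $T$ has at most $2^{T+2}$ cells and at least $2^{T-m-1}$ live first cells. The board $B(G_n^0)$ has at least $n/(2L)$ cells, and hence at least $2^{-m-4}n/L$ live first cells. The cables partition these cells into copies of the graph on $Z$. So at least $2^{-m-4}n/(3L)$ cables must be removed to leave a bipartite graph.

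Suppose that $G'\in\mathcal P_h$ is obtained from $G_n^0$ by changing $E$ edges. At most $2E$ gadgets contain an end of a changed edge. Call a cell *intact* if neither its gadget nor the gadget of a neighbouring cell is among them. At most $42E$ cells are not intact, and they meet at most $252E$ cables.

An intact cell is still a hub of $G'$, with the same numbering. A cable between intact cells is therefore a cable of $B(G')$. By Corollary 4.4, these cables form a bipartite graph. Thus $252E\ge2^{-m-4}n/(3L)$, which gives $E>3\varepsilon_mn$. ∎

**Lemma 6.3.** *For $q<T$, the distributions of $q$-balls in $G_n^0$ and $G_n^1$ have total variation distance at most $6\cdot2^{q-T}$.*

*Proof.* It suffices to compare $G(B^0)$ with $G(B^1)$. Let $\bar G^\sigma$ be the graph obtained from $B^\sigma$ after setting all colours to 0. Forgetting the last coordinate makes $\bar G^0$ and $\bar G^1$ double covers of one graph $G^*$, and the first cover is trivial.

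A closed walk in $G^*$ of length at most $2q+1$ projects to a closed walk in $Z$, with one step for each cable traversed. By the girth bound, the number of these steps is even. So the walk lifts to a closed walk in $\bar G^1$ as well. Both covering maps are therefore isomorphisms on $q$-balls, and $\bar G^0$ and $\bar G^1$ have the same distribution of $q$-balls.

The graph $G(B^\sigma)$ differs from $\bar G^\sigma$ only inside the gadgets of copies of tips. These contain at most a $2^{-T}$-fraction of the vertices. A $q$-ball has at most $3\cdot2^q$ vertices. So restoring the colours changes at most a $3\cdot2^{q-T}$-fraction of the balls in each of the two graphs. ∎

*Proof of Theorem 6.1.* Let $q$ be an integer with $0\le q\le T/2-2$, and put $\delta=6\cdot2^{q-T}$. Since $q\le2^{q-1}$, we have
$$q\delta\le3\cdot2^{2q-T}\le 3/16<1/3.$$
Lemmas 2.1, 6.2 and 6.3 show that $q$ queries do not suffice when $n$ is large. As $T\ge h(m)$, the theorem follows. ∎

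## 7 Proofs of the main results

### 7.1 The possible growth rates

**Theorem 7.1.** *For $f:\mathbb N\to\mathbb N$ the following are equivalent.*

1. *The function $f$ is bounded above by a lower semicomputable function.*
2. *There is a finite family $\mathcal F$ of connected marked graphs such that $\mathcal P(\mathcal F)$ has a POT and, for every sufficiently large $k$,*
$$q_{\mathcal P(\mathcal F)}(1/k,n)\ge f(k)\quad\text{for all sufficiently large } n .$$
3. *There is a decidable testable property $\mathcal P$ with $q_{\mathcal P}(1/k)\ge f(k)$ for all sufficiently large $k$.*

*Proof.* To show that 1 implies 2, we may assume that $f$ is lower semicomputable. Then so is
$$h(m)=4+2\max\{f(k):k\le4^m\}.$$
By Theorem 5.1, $\mathcal P_h$ has the required form and has a POT. Given a large $k$, choose $m$ with $4^{m-1}<k\le4^m$. Then $1/k<4^{1-m}\le\varepsilon_m$. By Theorem 6.1, for all large $n$,
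$$q_{\mathcal P_h}(1/k,n)\ge q_{\mathcal P_h}(\varepsilon_m,n)>h(m)/2-2\ge f(k).$$

Statement 2 implies 3, because repeating a POT gives a tester.

Finally, assume 3. For given $k,n,q$ there are finitely many inputs and finitely many deterministic strategies with at most $q$ queries. We can decide which inputs must be accepted and which must be rejected. A tester is a probability distribution on the strategies, so its existence is the feasibility of a rational linear program. Hence $q_{\mathcal P}(1/k,n)$ is computable. Its supremum over $n$ is finite by assumption, and is therefore lower semicomputable in $k$. Adding a constant gives an upper bound on $f$. ∎

The busy beaver function is lower semicomputable and eventually exceeds every computable function. Also, the absence of finitely many marked graphs can be stated in first-order logic. This gives the following.

**Corollary 7.2.** *There is a finite family $\mathcal F$ of connected marked graphs such that the first-order definable property $\mathcal P(\mathcal F)$ has a POT, while $q_{\mathcal P(\mathcal F)}(1/k)$ eventually exceeds every computable function of $k$.*

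### 7.2 The question of Goldreich and Ron

**Theorem 7.3.** *Let $f\ge1$ be lower semicomputable. There is a finite family $\mathcal F$ of connected marked graphs such that $\mathcal P(\mathcal F)$ is described by a non-propagating sequence, but every non-propagating sequence that describes it, with function $\tau$, satisfies*
$$\tau(1/f(k))>1/k\quad\text{for all sufficiently large } k.$$

Taking $f(k)=2^k$ rules out linear and polynomial $\tau$. Taking the busy beaver function rules out every computable rate.

*Proof.* Let $\mathcal P=\mathcal P(\mathcal F)$ be given by Theorem 7.1 for the function $2^{kf(k)}$. It has a non-propagating description by Theorem 2.2. Let $(\mathcal F_n)$ be any such description, with function $\tau$ and with marked graphs of at most $\ell$ vertices. Put $\beta=1/f(k)$ and suppose that $\tau(\beta)\le1/k$. We construct a $1/k$-tester, following the argument of [11].

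Let $G$ be an $n$-vertex graph that is $1/k$-far from $\mathcal P$. Note that $\mathcal P$ contains the edgeless graph on $n$ vertices. Take a maximal collection of embeddings of members of $\mathcal F_n$ in $G$ with pairwise disjoint images. The union of these images meets every embedding, so it has more than $\beta n$ vertices. Hence a single marked graph $F$ accounts for at least $c\beta n$ of the embeddings, where $0<c\le1$ depends only on $\ell$. Choose one vertex in each component of $F$. Let $U_i$ be the set of images of the $i$-th chosen vertex under these embeddings.

Sample $\ell$ vertices independently and explore their $\ell$-balls. With probability at least $(c\beta)^\ell-o(1)$ as $n\to\infty$, the $i$-th sample lies in $U_i$ for each $i$, and the samples have pairwise distance greater than $2\ell$. In that event we see embeddings of all components of $F$, with disjoint and non-adjacent images. Together they form an embedding of $F$.

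Repeat this experiment $O(\beta^{-\ell})$ times, and reject if the explored part certifies an embedding of a member of $\mathcal F_n$. This shows that $q_{\mathcal P}(1/k,n)\le C'f(k)^\ell$ for all large $n$, where $C'$ depends only on $\ell$. For large $k$ this is less than $2^{kf(k)}$, a contradiction. ∎

**Remark 7.4.** For computable $f$, Theorem 2.3 is not needed. The function $h$ is then computable. In step 1 the program can announce $\mathrm{mul}(i,i,i)$ if $h(m)\ge j$, and $\mathrm{nand}(i,i,i)$ otherwise, for a new index $i$. The first constraint has a solution, and the second fails at every point.

## 8 Conclusion

We showed that the function $\tau$ in the characterisation of Goldreich and Ron need not be linear, and that a finite forbidden family can force it to decay more slowly than any computable rate (Theorem 7.3). The obstruction applies to all testers, and lower semicomputability is the exact limit on their query complexity (Theorem 7.1). This limit concerns decidable properties. We make no such claim for forbidden families that vary arbitrarily with $n$.

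Our property contains graphs that are far from planar. It would be interesting to know whether a computable bound always exists when all members of $\mathcal P(\mathcal F)$ are planar and $\mathcal F$ consists of connected graphs. We also do not know whether Corollary 7.2 can be proved without a counterexample to the Aldous–Lyons conjecture.

## Appendix A. Deferred proofs from Section 2

*Proof of Lemma 2.1.* Present each graph with uniformly random vertex names and randomly ordered adjacency lists. Consider an algorithm with at most $q$ queries. Call a query *fresh* if it concerns a name that has not occurred in an earlier query or answer. Every queried vertex is within distance $q-1$ of the vertex of a fresh query.

Up to an error of $O_q(1/n)$ in total variation, the vertices of the fresh queries are independent and uniform, and their $q$-balls are disjoint. Up to such an error, the answers can therefore be generated from at most $q$ independent random $q$-balls, furnished with random distinct names and random list orders.

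Coupling these balls for $G$ and $G'$ shows that the acceptance probabilities differ by at most $q\delta+O_q(1/n)$. This is less than $1/3$ for large $n$. ∎

*Proof of Lemma 2.4.* Take $S,K,D$ from Theorem 2.3. Let $W$ consist of the empty word $\varnothing$, the letters in $S\cup S^{-1}$, and all suffixes of the reduced words in $K$. Introduce a variable $x_w$ for each $w\in W$, with the following constraints:

- $\mathrm{mul}(\varnothing,\varnothing,\varnothing)$;
- $\mathrm{mul}(a,a^{-1},\varnothing)$ for each $a\in S$;
- $\mathrm{mul}(a,w,aw)$ for each reduced word $aw\in W$ with first letter $a$.

Note that $\mathrm{mul}(i,i,i)$ holds at $p$ exactly if $x_i$ fixes $p$.

Choose a circuit of NAND gates, with inputs indexed by $K\cup\{\varnothing\}$, that computes $D$ when the input $\varnothing$ is 1. Add a variable and the corresponding nand-constraint for each gate. Finally, add $\mathrm{mul}(o,o,o)$ for the output $o$.

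Suppose that every point of a non-empty finite $F(S)$-set $X$ passes. On $X\times\{0,1\}$, let $x_w$ act as $w$ on the first coordinate. Let the variable of a gate fix $(p,b)$ if the gate has value 1 at $p$, and send it to $(p,1-b)$ otherwise. This is a solution.

Conversely, take any assignment on a finite set $X$, and let $Y$ be the set of points at which some constraint fails. Let $F(S)$ act through the permutations $x_a$ with $a\in S$. For $p\notin Y$ we have $x_\varnothing(p)=p$ and $x_{a^{-1}}(p)=a^{-1}p$. If $p\notin Y$, $wp\notin Y$ and $x_w(p)=wp$, then $x_{aw}(p)=awp$.

By induction on the length of $w$, there is a constant $c$ depending only on $W$ such that all but $c|Y|$ points $p$ lie outside $Y$ and satisfy $x_w(p)=wp$ for every $w\in W$. All these points pass. If $M$ does not halt, it follows that $c|Y|\ge\lambda|X|$. So the gap is at least $\lambda/c$. ∎
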